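# The weak homotopy type of the Chabauty space of the three-dimensional Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C(H)$ be the space of closed subgroups of the 3-dimensional Heisenberg group. Bridson, de la Harpe and Kleptsyn showed that it is arc-connected, that it is not locally connected, and that it has a 4-sphere as a weak retract. We prove that $\mathcal C(H)$ is simply connected, and indeed weakly homotopy equivalent to a wedge of spheres, with countably infinitely many in each of the dimensions 2, 3, 4 and 5. We also show that the whole complement of the space of lattices is a retract, compute the Čech cohomology, and determine the points of local connectedness.

## 1. Introduction

The closed subgroups of a connected Lie group $G$ are the points of a compact metrisable space $\mathcal C(G)$, which goes back to [Chaba–50]. A sequence $(C_k)$ converges to $C$ when every element of $C$ is a limit of elements $g_k\in C_k$, and every accumulation point of a sequence of elements $g_k\in C_k$ lies in $C$.

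The algebraic topology of these spaces is known in few cases. Hubbard and Pourezza proved that $\mathcal C(\mathbf R^2)$ is a 4-sphere [HubPo–79], and Kloeckner that $\mathcal C(\mathbf R^n)$ is stratified and simply connected [Kloec–09]. On the other hand, Haettel found that $\mathcal C(\mathbf R\times\mathbf Z)$ has uncountable fundamental group [Haett–10]. For $PSL_2(\mathbf R)$, Biringer, Lazarovich and Leitner identified the homotopy type of the space of elementary subgroups and proved that most spaces of lattices of fixed type have simply connected closure [BiLaL–21]. For a survey of the early work, see [Harpe–08].

$$*\ *\ *\ *\ *\ *\ *$$

This article concerns the Heisenberg group $H=\mathbf C\times\mathbf R$, with product
$$(z,t)(z',t')=\big(z+z',\ t+t'+\tfrac12\operatorname{Im}(\bar zz')\big),$$
centre $Z(H)=\{0\}\times\mathbf R$, and projection $p(z,t)=z$.

**Some notation.** Put $X=\mathcal C(H)$. We write $\mathcal L$, $\mathcal A$ and $\mathcal C_{\ge Z}$ for the subspaces of lattices, of abelian subgroups, and of subgroups containing $Z(H)$. We set $X_0=X\smallsetminus\mathcal L$. The symbols $\approx$, $\simeq$ and $\simeq_w$ stand for homeomorphism, homotopy equivalence and weak homotopy equivalence. Unreduced suspension is written $\Sigma$, and $A^{(\infty)}$ is the direct sum of countably infinitely many copies of $A$.

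Our starting point is the following part of Theorem 1.3 in [BrHaK–09].

**1.1. Theorem (Bridson, de la Harpe and Kleptsyn).** *The space $\mathcal C(H)$ is arc-connected and is not locally connected. The subspace $\mathcal L$ is open and dense, and $X_0=\mathcal A\cup\mathcal C_{\ge Z}$. The 4-sphere $\mathcal C_{\ge Z}$ is a weak retract of $\mathcal C(H)$, so that $\pi_4(\mathcal C(H))$ has $\mathbf Z$ as a quotient.*

To our knowledge, none of the groups $\pi_k(\mathcal C(H))$, $k\ge1$, has been computed since. Our main result gives the entire weak homotopy type.

**1.2. Theorem.** *There is a weak homotopy equivalence*
$$\bigvee_{j=1}^{\infty}\big(\mathbf S^2\vee\mathbf S^3\vee\mathbf S^4\vee\mathbf S^5\big)\longrightarrow\mathcal C(H),$$
*where the wedge has the CW topology. In particular:*

*(i) $\mathcal C(H)$ is simply connected;*

*(ii) its reduced singular homology is $\mathbf Z^{(\infty)}$ in degrees $2,3,4,5$ and vanishes in all other degrees;*

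*(iii) $\pi_2(\mathcal C(H))\cong\mathbf Z^{(\infty)}$, and $\pi_k(\mathcal C(H))$ is countable of infinite rank for every $k\ge2$.*

The next two theorems sharpen the statements of Theorem 1.1 on retractions and on local connectedness.

**1.3. Theorem.** *The subspace $X_0\simeq\mathbf S^4\vee\mathbf S^4\vee\mathbf S^5$ is a retract of $\mathcal C(H)$, and so are $\mathcal A$ and $\mathcal C_{\ge Z}$. In positive degrees, the integral Čech cohomology is*
$$\check H^k(\mathcal C(H))\cong\begin{cases}\mathbf Z^{(\infty)}&\text{if }k=3,5,6,\\ \mathbf Z^{(\infty)}\oplus(\mathbf Z/2)^{(\infty)}&\text{if }k=4,\\ 0&\text{otherwise.}\end{cases}$$

**1.4. Theorem.** *If $C\in\mathcal C(H)$ is isomorphic to $\mathbf Z^2$, or is infinite cyclic and central, or has identity component $Z(H)$, then all sufficiently small neighbourhoods of $C$ are disconnected. Every other point has a basis of path-connected neighbourhoods.*

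Theorems 1.2 and 1.3 give different answers because sequences of lattices have more ways to degenerate than paths of lattices. Section 3 isolates the degenerations that paths cannot perform. Section 4 constructs two deformations, and Section 5 studies the lattices near the remaining degenerations. The three theorems are proved in Sections 6, 7 and 8.

Several ingredients have antecedents. The dilations, the torus bundle description of lattices, and the map $C\mapsto p^{-1}(p(C))$ are used in [BrHaK–09]. Successive minima and rescaling are the tools of [Kloec–09]. Degenerations indexed by rational numbers appear in [Haett–10], and deforming thin lattices onto the boundary is the method of [BiLaL–21].

## 2. A reminder concerning $H$, and some general topology

We give $H=\mathbf R^3$ its Euclidean norm. A plane is *vertical* if it contains $Z(H)$. On such a plane the group law is addition. A linear automorphism of $\mathbf R^3$ is an automorphism of $H$ if it preserves $Z(H)$ and acts there by the determinant of its action on $\mathbf C$. Examples are the dilations $\delta_s(z,t)=(sz,s^2t)$. The coarea of a lattice $L$ in a Euclidean plane is written $\operatorname{area}(L)$.

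The following facts are taken from Theorem 1.3, Propositions 3.4, 5.2, 5.3 and Section 6 of [BrHaK–09].

**2.1. Proposition.** *(i) Each abelian closed subgroup lies in a vertical plane. Each non-abelian one is a lattice or contains $Z(H)$.*

*(ii) The set $\mathcal U=X\smallsetminus\mathcal A$ is open, and $C\mapsto p(C)$ is a continuous map $\mathcal U\to\mathcal C(\mathbf C)$.*

*(iii) If $\Lambda$ is a lattice, then $p(\Lambda)$ is a lattice, $\Lambda\cap Z(H)$ has a generator $(0,t(\Lambda))$ with $t(\Lambda)>0$, and $\operatorname{area}(p(\Lambda))=n\,t(\Lambda)$ for an integer $n\ge1$. The lattices with a given $n$ form a connected 6-manifold $\mathcal L_n$, open in $X$.*

*(iv) The space $\mathcal A_{\rm en}$ of pairs $(A,B)$, with $A$ a closed subgroup of a vertical plane $B$, is a trivial bundle over $\mathbf P^1$ with fibre $\mathcal C(\mathbf R^2)\approx\mathbf S^4$. The pairs with $A$ central form a subbundle $I\times\mathbf P^1$, with $I$ a tame arc, and $\mathcal A$ is obtained by collapsing $I\times\mathbf P^1$ to $I$.*

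*(v) The intersection of $\mathcal A$ and $\mathcal C_{\ge Z}\approx\mathbf S^4$ is a closed 2-disc $\mathbf D_-$.*

We use three standard properties of compact absolute neighbourhood retracts, or ANRs; see [Borsu–67, Chapters IV and V]. Attaching one ANR to another by a map defined on a closed ANR subspace gives an ANR. The inclusion of a closed ANR in an ANR is a cofibration. Finally, a map from a closed subset of a metric space to an ANR extends to the whole space if some homotopic map does.

**2.2. Lemma.** *The space $X_0$ is a compact ANR, and $X_0\simeq\mathbf S^4\vee\mathbf S^4\vee\mathbf S^5$.*

*Proof.* The first claim follows from 2.1(iv) and (v). Collapsing $I$ gives
$$\mathcal A\simeq(\mathbf S^4\times\mathbf S^1)/(\{*\}\times\mathbf S^1)\simeq\mathbf S^4\vee\mathbf S^5.$$
Collapsing $\mathbf D_-$ gives $X_0\simeq\mathcal A\vee\mathbf S^4$. $\square$

A union of two open sets $U,V$ is weakly equivalent to the double mapping cylinder of $U\leftarrow U\cap V\to V$, and double mapping cylinders respect weak equivalences [Hatch–02, §4.K]. Hence:

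(2.1) if $U\cap V\to V$ is a weak equivalence, so is $U\to U\cup V$;

(2.2) if $U$ and $V$ are weakly contractible, then $U\cup V\simeq_w\Sigma(U\cap V)$.

Let $X^\natural$ be the set $X$ with the topology generated by the path components of its open subsets. This is the *universal Peano space* of [BrDLM–12]. It is first countable and locally path-connected. A map from a locally path-connected space is continuous into $X^\natural$ if and only if it is continuous into $X$. Consequently every subset has the same weak homotopy type in the two topologies. Moreover, a homotopy defined on an open subset of $X^\natural$ is continuous into $X^\natural$ as soon as it is sequentially continuous into $X$.

## 3. Minimal lengths and degeneration of lattices

### 3.I. The first two minima

Let $C$ be a closed subgroup of $H$, or a closed additive subgroup of a Euclidean space. For $i=1,2$, let $\ell_i(C)\in[0,\infty]$ be the infimum of those $r$ for which $C$ contains $i$ linearly independent vectors of norm at most $r$.

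An *$r$-frame* is a pair of vectors with norms in $[r/2,r]$ making an angle in $[\pi/3,2\pi/3]$. For a plane lattice $L$, a reduced basis shows that
$$\operatorname{area}(L)\ge\tfrac{\sqrt3}{2}\,\ell_1(L)\,\ell_2(L).\tag{3.1}$$
If $\ell_2(L)\le r$, suitable multiples of the vectors of this basis form an $r$-frame.

**3.1. Lemma.** *(i) The functions $\ell_1,\ell_2$ are continuous on $X$ and on $\mathcal C(\mathbf R^d)$.*

*(ii) If non-abelian groups $C_k$ converge to an abelian group, then $\ell_2(p(C_k))\to\infty$.*

*Proof.* (i) Let $C_k\to C$. Clearly $\limsup\ell_i(C_k)\le\ell_i(C)$. Suppose that $\ell_i(C_k)<r$ along a subsequence. We must show that $\ell_i(C)\le r$.

For $i=1$, take powers of short elements with norms in $[r/2,r]$, and pass to a limit.

For $i=2$, take independent $g_k,h_k\in C_k$ of norm less than $r$. We may assume that they converge, and we are done if the limits are independent. If $g_k,h_k$ commute for infinitely many $k$, the corresponding $C_k$ contain $r$-frames, and hence so does $C$. Otherwise their commutators $c_k$ are non-trivial and tend to $e$. The lattice generated by $p(g_k),p(h_k)$ contains an $r$-frame. Multiplying by powers of $c_k$, we lift it to two elements of $C_k$ with last coordinates at most $|c_k|$ in absolute value. These accumulate on an $r$-frame in $C$.

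(ii) Otherwise, for some $r$, infinitely many $p(C_k)$ contain $r$-frames. The commutator of two lifts is central, non-trivial, and of norm at most $r^2$. The lifts can therefore be chosen bounded, and they accumulate on a non-commuting pair in the limit group. $\square$

Write $\mathcal L_\infty$ for the set of groups $p^{-1}(L)$, with $L$ a lattice in $\mathbf C$. Proposition 2.1 gives the following list.

| Minima | Closed subgroups of $H$ |
|---|---|
| $\ell_2=\infty$ | $\{e\}$, and groups isomorphic to $\mathbf Z$ or $\mathbf R$ |
| $0<\ell_1\le\ell_2<\infty$ | lattices, and groups isomorphic to $\mathbf Z^2$ |
| $0=\ell_1<\ell_2<\infty$ | groups in $\mathcal L_\infty$, and groups isomorphic to $\mathbf R\oplus\mathbf Z$ |
| $\ell_2=0$ | groups containing a vertical plane |

We say that $C$ *has a gap* if $\ell_1(C)<\ell_2(C)$. Its elements of norm less than $\ell_2(C)$ then span a line $\lambda(C)$, the *axis*. The groups with a gap form an open set $\mathcal G\subset X$. The axis is continuous there, as one sees by approximating a non-zero element of norm less than $\ell_2(C)$. The same holds for additive groups.

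For an additive group $A$ with a gap, let $F(A)$ be its orthogonal projection to $\lambda(A)^\perp$.

**3.2. Lemma.** *The non-zero elements of $F(A)$ have norm at least $\frac{\sqrt3}2\ell_2(A)$, and $F(A)$ depends continuously on $A$.*

*Proof.* Each $f\in F(A)$ has a lift in $A$ within distance $\ell_1(A)/2$. If $f\ne0$, this gives $\ell_2(A)^2\le|f|^2+\ell_1(A)^2/4$. It also shows that, along a convergent sequence of groups, bounded projections have bounded lifts. Continuity follows. $\square$

### 3.II. Two degenerations which do not occur along paths

**3.3. Lemma.** *Fix $n$, and let $\Lambda_k\in\mathcal L_n$ converge to $C$, with $t_k=t(\Lambda_k)$ bounded.*

*(i) If $t_k\to0$, then $\ell_2(C)=0$.*

*(ii) If $\ell_1(C)>0$, then $C\in\mathcal L_n$.*

*Proof.* Put $u_k=\ell_1(p(\Lambda_k))$. The group $\Lambda_k$ contains $(0,t_k)$ and an element $(z_k,s_k)$ with $|z_k|=u_k$ and $|s_k|\le t_k$. These generate a plane lattice of area $u_kt_k$. By (3.1),
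$$\tfrac{\sqrt3}2\,u_k\,\ell_2(p(\Lambda_k))\le nt_k.$$
In case (i), it follows that $u_k\to0$, so $\ell_2(\Lambda_k)\to0$.

In case (ii), suppose that $C$ is abelian. Then $u_k\to0$ by Lemma 3.1(ii), so $u_kt_k\to0$ and $\ell_1(\Lambda_k)\to0$, a contradiction. Thus $C$ is non-abelian and discrete, hence a lattice. It lies in $\mathcal L_n$ because every $\mathcal L_m$ is open. $\square$

**3.4. Proposition.** *(i) For each $n$, the lattices in $\mathcal L_n\cap\mathcal G$ with central axis form an open and closed subset of $\mathcal G$.*

*(ii) Each $A\cong\mathbf Z^2$ has an open neighbourhood $U$ in $X$ such that $U\cap\mathcal L$ is a union of open and closed subsets of $U$.*

*Proof.* (i) The set is defined in $\mathcal L_n$ by the inequality $t(\Lambda)<\ell_2(\Lambda)$, so it is open. Let a sequence in it converge to $C\in\mathcal G$. Then $t(\Lambda_k)=\ell_1(\Lambda_k)\to\ell_1(C)<\infty$. As $\ell_2(C)>0$, Lemma 3.3 gives first $\ell_1(C)>0$ and then $C\in\mathcal L_n$. The axis of $C$ is central by continuity.

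(ii) Choose a basis $g,h$ of $A$ and small open balls around $g$ and $h$. Let $U$ consist of the groups $C$ which meet both balls and satisfy $\ell_1(C)>\ell_1(A)/2$. If the balls are small enough, each such $C$ has exactly one element $g_C$ in the first and one element $h_C$ in the second. These are independent, and they commute because their commutator has norm less than $\ell_1(A)/2$. They depend continuously on $C$.

The plane spanned by $g_C,h_C$ is vertical. So there is a unique point $\xi(C)=[i:j]\in\mathbf P^1$ with $ig_C+jh_C$ central, and $\xi$ is continuous. If $C$ is a lattice, $p(g_C)$ and $p(h_C)$ are parallel vectors in a plane lattice, so $\xi(C)$ is rational. Hence $\xi$ is locally constant on the manifold $U\cap\mathcal L_n$.

For coprime integers $i,j$, the set $\{C\in U\cap\mathcal L_n:\xi(C)=[i:j]\}$ is therefore open. On this set $t(C)\le|ig_C+jh_C|$ is bounded, so the set is closed in $U$ by Lemma 3.3(ii). $\square$

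Call a convergent sequence $C_k\to C$ *tame* if neither of the following happens:

- $C\cong\mathbf Z^2$, and infinitely many $C_k$ are lattices;
- $C\in\mathcal G\cap X_0$, and infinitely many $C_k$ are lattices with central axis.

Proposition 3.4 has an immediate consequence.

**3.5. Corollary.** *Every sequence which converges in $X^\natural$ is tame. In particular, the set $\mathcal C_{\mathbf Z^2}$ of groups isomorphic to $\mathbf Z^2$ is open in $X^\natural$.*

## 4. Two deformations

### 4.I. Contracting a vertical plane

Let $\mathcal V$ consist of the abelian groups $C$ with $\ell_2(C)<\infty$ and of the non-abelian groups $C$ such that $p(C)$ has a gap. Define a vertical plane $B(C)$ as the span of $C$ in the first case, and as $p^{-1}(\lambda(p(C)))$ in the second. Set
$$\rho(C)=C\cap B(C),\qquad\eta(C)=\operatorname{dist}\big(B(C),\,C\smallsetminus B(C)\big)\in\ ]0,\infty].$$
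Thus $\eta(C)=\infty$ exactly when $C$ is abelian. The group $\rho(C)$ spans $B(C)$: in the non-abelian case it contains a non-central element and a non-trivial commutator.

For $0<s\le1$, let $\alpha_s(C)$ be the image of $C$ under the automorphism which multiplies $B(C)$ by $s$ and fixes $B(C)^\perp$. Let $\alpha_0(C)=C\,B(C)$. This is $B(C)$ if $C$ is abelian, and a union of parallel planes with spacing $\eta(C)$ otherwise. Each $\alpha_s$ preserves $\mathcal V$, $B$ and $\eta$.

**4.1. Proposition.** *The set $\mathcal V$ is open in $X$, the maps $B,\eta,\rho$ are continuous on $\mathcal V$, and $\alpha$ is continuous on $\mathcal V\times[0,1]$.*

*Proof.* Let $C_k\to C\in\mathcal V$. If $C$ is non-abelian, Proposition 2.1(ii) and Lemmas 3.1 and 3.2 show that eventually $C_k\in\mathcal V$, with $B(C_k)\to B(C)$ and $\eta(C_k)\to\eta(C)$.

If $C$ is abelian, take $g_k\in C_k$ converging to a non-central element of $C$. Along the non-abelian terms, $\ell_2(p(C_k))\to\infty$. So eventually $C_k\in\mathcal V$, and $B(C_k)$ is the vertical plane through $g_k$. Also $\eta(C_k)\to\infty$, by Lemma 3.2.

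In both cases $\eta(C_k)$ is bounded away from $0$, and it follows that $\rho(C_k)\to\rho(C)$.

The continuity of $\alpha$ is now clear where $s>0$, and so is that of $\alpha_0$. Let $s_k\to0$. Since $\ell_2(\rho(C_k))$ is bounded, there is a constant $R$ such that $\rho(C_k)$ is $R$-dense in $B(C_k)$. For each $g\in\alpha_0(C_k)$ there is therefore $g'\in\alpha_{s_k}(C_k)$ with $|g^{-1}g'|\le Rs_k$. As $\alpha_{s_k}(C_k)\subset\alpha_0(C_k)$, both sequences tend to $\alpha_0(C)$. $\square$

### 4.II. Thin subgroups

A group $C\in X_0$ is *thin* if $\ell_1(C)<\min\{1,\ell_2(C)\}$. Such a group is an additive subgroup of $\mathbf R^3$.

A lattice $\Lambda$ is *thin* if it contains a non-central element $v$ with
$$|v|^2<\min\{1,\ \operatorname{area}(\Lambda\cap B_v)\},\tag{4.1}$$
where $B_v$ is the vertical plane through $v$. Let $\mathcal T$ be the set of all thin groups, and put $\mathcal E=\mathcal T\cap\mathcal L$ and $\mathcal E_n=\mathcal T\cap\mathcal L_n$.

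Suppose that $\Lambda\in\mathcal L_n$ satisfies (4.1). Let $t=t(\Lambda)$, and let $u\le|v|$ be the length of a generator of $p(\Lambda\cap B_v)$. Then $\operatorname{area}(\Lambda\cap B_v)=ut$. The elements of $\Lambda\cap B_v$ outside $\mathbf Rv$ are at distance at least $ut/|v|>|v|$ from this line. The elements outside $B_v$ are at distance at least $nt/u\ge ut/|v|^2>1$ from this plane. Hence $\Lambda\in\mathcal G\cap\mathcal V$, and
$$\lambda(\Lambda)=\mathbf Rv,\qquad B(\Lambda)=B_v,\qquad\eta(\Lambda)\ge\frac{\operatorname{area}(\Lambda\cap B_v)}{|v|^2}>1.\tag{4.2}$$

**4.2. Lemma.** *Let $C_k\to C$ be tame, with $C$ thin. Then $C_k$ is thin for large $k$. If $C\in X_0$, then $\eta(C_k)\to\infty$ along the terms which are lattices. In particular, $\mathcal T$ is open in $X^\natural$.*

*Proof.* If $C$ is a lattice, use the continuity of $\rho$. Otherwise, eventually $\ell_1(C_k)<\min\{1,\ell_2(C_k)\}$, which settles the terms in $X_0$.

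Suppose that infinitely many terms are lattices. By tameness $C\not\cong\mathbf Z^2$, so $\ell_1(C)=0$ or $\ell_2(C)=\infty$. Again by tameness, their shortest vectors $v_k$ are eventually non-central. By (3.1),
$$\frac{\operatorname{area}(C_k\cap B_{v_k})}{|v_k|^2}\ge\frac{\sqrt3}2\,\frac{\ell_2(C_k)}{\ell_1(C_k)}\longrightarrow\infty.$$
Now apply (4.1) and (4.2). $\square$

For $C\in\mathcal T$, let $C^\flat=\rho(C)$ if $C$ is a lattice, and $C^\flat=C$ otherwise. This is an additive group with a gap. It has the same axis $\lambda$ and the same first minimum $\mu$ as $C$. Put $F=F(C^\flat)$.

For $a\in[0,1]$ and $b\in[1,\infty]$, we define a closed subgroup $\Theta_{a,b}(C)$ of $H$, with the convention $\infty F=\{0\}$.

1. If $a\mu=0$, it is $\lambda+bF$.
2. If $a\mu>0$ and $bF=\{0\}$, it is $a(C\cap\lambda)$.
3. If $a>0$, $b<\infty$ and $C\cong\mathbf Z^2$, it is the image of $C$ under the linear map which is $a$ on $\lambda$ and $b$ on $\lambda^\perp$.
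4. If $a>0$, $b<\infty$ and $C$ is a lattice, it is the image of $C$ under the automorphism of $H$ which is $a$ on $\lambda$, $b$ on $Z(H)$, and $b/a$ on $B(C)^\perp$.

These cases are exhaustive, and $\Theta_{1,1}$ is the identity. The group $D=\Theta_{a,b}(C)$ is thin. In Case 4, for instance, $|v|^2$ is multiplied by $a^2$ and the area in (4.1) by $ab$. In all cases,
$$\lambda(D)=\lambda,\qquad\ell_1(D)=a\mu,\qquad F(D^\flat)=bF.\tag{4.3}$$
The group $D$ is a lattice only in Case 4, and then $\eta(D)=(b/a)\,\eta(C)$.

**4.3. Proposition.** *If $C_k\to C$ is a tame sequence in $\mathcal T$ and $(a_k,b_k)\to(a,b)$, then $\Theta_{a_k,b_k}(C_k)\to\Theta_{a,b}(C)$. In particular, $\Theta$ is continuous for the topology of $X^\natural$.*

*Proof.* Put $D_k=\Theta_{a_k,b_k}(C_k)$. If $(C,a,b)$ is in Case 3 or 4, then $(C_k,a_k,b_k)$ is eventually in the same case, and the linear maps involved converge.

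Suppose that $(C,a,b)$ is in Case 1 or 2. By Proposition 4.1 and Lemma 4.2, $C_k^\flat\to C^\flat$. By Lemma 3.2, the corresponding data satisfy $\lambda_k\to\lambda$, $a_k\mu_k\to a\mu$ and $b_kF_k\to bF$, and the groups $b_kF_k$ are uniformly discrete.

In Case 1, the group $D_k^\flat$ is $a_k\mu_k$-dense in $\lambda_k+b_kF_k$, so it tends to $\lambda+bF$. In Case 2, the non-zero elements of $b_kF_k$ escape to infinity. So $D_k^\flat$ has the same limit as $D_k\cap\lambda_k$, namely $a(C\cap\lambda)$.

It remains to compare $D_k$ with $D_k^\flat$ when $D_k$ is a lattice. Along these terms $\eta(D_k)=(b_k/a_k)\,\eta(C_k)\to\infty$. Indeed, either $C\in X_0$ and Lemma 4.2 applies, or $C$ is a lattice and then $a=0$ or $b=\infty$. Thus $D_k$ and $D_k^\flat$ have the same limit. $\square$

## 5. The space of lattices and its thin part

### 5.I. Coordinates

Let $M$ be the space of pairs $(L,\chi)$, with $L$ a lattice in $\mathbf C$ and $\chi\in\operatorname{Hom}(L,\mathbf R/\mathbf Z)$. It is a torus bundle over the space $\mathcal L(\mathbf C)$ of plane lattices.

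We make explicit the homeomorphism $\mathcal L_n\approx M$ which underlies [BrHaK–09, Section 7]. For $\Lambda\in\mathcal L_n$ with $p(\Lambda)=L$, define $q:L\to\mathbf R/\mathbf Z$ by $(z,t(\Lambda)q(z))\in\Lambda$. Then
$$q(z+z')=q(z)+q(z')+\frac n2\,\frac{\operatorname{Im}(\bar zz')}{\operatorname{area}(L)},$$
and every solution of this identity comes from a unique $\Lambda$. Let $\varepsilon$ equal $0$ on $2L$ and $\frac12$ elsewhere on $L$. Then $n\varepsilon$ is a solution, and the homeomorphism is $\Lambda\mapsto(L,q-n\varepsilon)$.

Consider the part of $M$ where $L$ has a basis
$$z=ue^{i\theta},\qquad z'=(xu+i\eta)e^{i\theta},\qquad\text{with }0<u<\eta.$$
Here $\pm z$ are the shortest vectors of $L$. Put $\sigma=\chi(z)$ and $\sigma'=\chi(z')$. This part of $M$ is the product $W\times\{(u,\eta):0<u<\eta\}$, where $W=\widetilde W/\iota$ is the closed 4-manifold given by
$$\widetilde W=\frac{\mathbf R/2\pi\mathbf Z\times\mathbf R\times(\mathbf R/\mathbf Z)^2}{(\theta,x,\sigma,\sigma')\sim(\theta,x+1,\sigma,\sigma'+\sigma)},\qquad\iota(\theta,x,\sigma,\sigma')=(\theta+\pi,x,-\sigma,-\sigma').$$

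We identify $W$ with the level $(u,\eta)=(\frac12,2)$. It is the boundary of
$$M_0=\{(L,\chi):\operatorname{area}(L)=1,\ \ell_1(L)\ge\tfrac12\},$$
which is a compact 5-manifold and a deformation retract of $M$. Both $M$ and $M_0$ are orientable, because $\mathcal L(\mathbf C)$ is orientable and the monodromy lies in $SL_2(\mathbf Z)$.

Let $\widetilde W_r=\{\sigma=r\}$, and let $W_r=W_{-r}$ be its image in $W$. The flow
$$\kappa_c(\theta,x,\sigma,\sigma')=(\theta,x,\sigma+c,\sigma'+cx)$$
is well defined on $\widetilde W$ and satisfies $\iota\kappa_c=\kappa_{-c}\iota$. The level $\widetilde W_0$ is a 3-torus $\mathbf T^3$ with coordinates $(\theta,x,\sigma')$, and $W_0$ is the product of a Klein bottle and the $x$-circle. The flow shows that:

(5.1) for $0<r<\frac12$, we have $W_r\approx\mathbf T^3$, and the inclusion $W_r\to M$ is homotopic to the composition $\mathbf T^3=\widetilde W_0\to W_0\to M$.

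**5.1. Proposition.** *For every $n$, the inclusion $\mathcal E_n\to\mathcal L_n$ is homotopy equivalent to the natural map*
$$\bigsqcup_{r\in\mathbf Q\cap[0,1/2]}W_r\longrightarrow M.$$

*Proof.* A thin lattice satisfies $u<1<\eta$ by (4.2), so the coordinates above apply. We work in the double cover given by the choice of $z$.

Put $t=u\eta/n$. The group $\rho(\Lambda)$ is generated by $(0,t)$ and $(z,ts)$, where $s\equiv\sigma+\frac n2$ modulo $1$. Up to sign, its primitive non-central elements are the vectors $v=(jz,t(js-m))$, with $j\ge1$ and $m$ coprime to $j$. Set $r=\frac mj-\frac n2\in\mathbf Q/\mathbf Z$ and $c=s-\frac mj\in\mathbf R$. Then $\sigma=r+c$, and (4.1) reads
$$j^2(u^2+t^2c^2)<\min\{1,ut\}.\tag{5.2}$$
The integer $j$ is determined by $r$ and $n$. Let $N_r$ be the set of $(u,\eta,c)$, with $u,\eta>0$, satisfying (5.2). This inequality implies $u<1<\eta$.

By (4.2), a thin lattice has only one such vector $v$. So the preimage of $\mathcal E_n$ is the disjoint union, over $r\in\mathbf Q/\mathbf Z$, of the images of the open embeddings
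$$\widetilde W_r\times N_r\ni(w,u,\eta,c)\longmapsto(\kappa_c(w),u,\eta).$$
Shrinking $c$ to $0$ retracts $N_r$ onto the convex set $\{0<u<1/j,\ \eta>nj^2\}$. The involution $\iota$ replaces $(r,c)$ by $(-r,-c)$, so these retractions descend to $\mathcal E_n$. The proposition follows. $\square$

### 5.II. Homology

**5.2. Lemma.** *The groups $H_k(M)$, for $k=0,1,2,3$, are $\mathbf Z$, $\mathbf Z$, $\mathbf Z\oplus\mathbf Z/2$, $\mathbf Z$, and the higher ones vanish. The $x$-circle of $\widetilde W_0$ generates $H_1(M)$. The class $\tau$ of the $(x,\sigma')$-torus generates the torsion of $H_2(M)$.*

*Proof.* The base $\mathcal L(\mathbf C)$ is homotopy equivalent to the trefoil complement, and is aspherical with fundamental group
$$\Gamma=\langle\gamma_1,\gamma_2\mid\gamma_1\gamma_2\gamma_1=\gamma_2\gamma_1\gamma_2\rangle;$$
see [Milno–71, §10] and [BrHaK–09, 4.II]. We may take $\gamma_1$ to be the $x$-circle. The group $\Gamma$ acts trivially on $H_0$ and $H_2$ of the fibre. On the first homology $V=\mathbf Z^2$, written as row vectors, it acts by
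$$\gamma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\gamma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$

The presentation complex is aspherical, since its only relator is not a proper power [Lyndo–50]. So $H_*(\Gamma;V)$ is the homology of $V\xrightarrow{d_2}V^2\xrightarrow{d_1}V$, where
$$d_1(v,w)=v(\gamma_1-1)+w(\gamma_2-1)=(-w_2,v_1),$$
$$d_2(v)=\big(v(1+\gamma_1\gamma_2-\gamma_2),\ v(\gamma_1-1-\gamma_2\gamma_1)\big)=\big((0,v_1+v_2),\ (v_2-v_1,0)\big).$$
Thus $H_0(\Gamma;V)=H_2(\Gamma;V)=0$ and $H_1(\Gamma;V)=\mathbf Z/2$. The last group is generated by the loop $\gamma_1$ with its primitive invariant vector $(0,1)$ as coefficient. Also $H_*(\Gamma;\mathbf Z)=H_*(\mathbf S^1)$.

The Serre spectral sequence is concentrated in columns $0$ and $1$, so it degenerates. It gives all the stated groups except $H_2$, together with an exact sequence
$$0\to\mathbf Z\to H_2(M)\to\mathbf Z/2\to0.$$
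The $(x,\sigma')$-torus lies over $\gamma_1$, with a primitive invariant circle as fibre. So $\tau$ maps to the generator of $\mathbf Z/2$. Moving $\theta$ from $0$ to $\pi$ returns this torus to itself with the opposite orientation. Hence $2\tau=0$, and the sequence splits. $\square$

**5.3. Lemma.** *The groups $H_k(M,W_0\sqcup W_{1/2})$, for $k=1,2,3$, are $\mathbf Z$, $\mathbf Z^4$, $\mathbf Z^3$, and the others vanish.*

*Proof. First step: the pair $(M,W_{1/4})$.* By (5.1), we may use the map $\mathbf T^3\to W_0\to M$. It is onto on $H_1$. It is zero on $H_3$, because $W_0$ is not orientable.

On $H_2$, the $(x,\sigma')$-torus maps to $\tau$. The $(\theta,x)$-torus maps into the zero section, and the $(\theta,\sigma')$-torus maps into a Klein bottle. Both of these targets have $H_2=0$. So the image of $H_2(\mathbf T^3)$ is exactly the torsion subgroup.

The long exact sequence of the pair gives
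$$0\to\mathbf Z\to H_2(M,W_{1/4})\to\mathbf Z^2\to0,\qquad0\to\mathbf Z\to H_3(M,W_{1/4})\to\mathbf Z^3\to0,$$
and $H_4(M,W_{1/4})=\mathbf Z$. The remaining groups vanish. In particular, all these groups are free.

*Second step: duality.* Cut $\partial M_0=W$ along $W_{1/8}\sqcup W_{3/8}$. By means of $\kappa$, one side deformation retracts onto $W_{1/4}$ and the other onto $W_0\sqcup W_{1/2}$. Lefschetz duality for this decomposition [Hatch–02, Theorem 3.43] gives
$$H_k(M,W_0\sqcup W_{1/2})\cong H^{5-k}(M,W_{1/4}).$$
The universal coefficient theorem completes the proof. $\square$

Let $K_n$ be the mapping cone of $\mathcal E_n\to\mathcal L_n$.

**5.4. Proposition.** *For every $n$, we have $\Sigma K_n\simeq\bigvee_{j=1}^\infty(\mathbf S^2\vee\mathbf S^3\vee\mathbf S^4\vee\mathbf S^5)$.*

*Proof.* Let $K'$ be the mapping cone of $W_0\sqcup W_{1/2}\to M$. By Proposition 5.1, $K_n$ is obtained from $K'$, up to homotopy, by attaching a cone on $W_r$ along its base and its vertex, for each rational $r\in\ ]0,\frac12[$. By (5.1), the attaching maps are null-homotopic in $K'$. Hence
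$$K_n\simeq K'\vee\bigvee_{r\in\mathbf Q\cap]0,1/2[}\big(\mathbf S^1\vee\Sigma\mathbf T^3\big).$$
The space $\Sigma\mathbf T^3$ is homotopy equivalent to a wedge of three 2-spheres, three 3-spheres and one 4-sphere [Hatch–02, Proposition 4I.1].

We have $K'\simeq\mathbf S^1\vee K''$, where $K''$ is obtained by coning off $W_0$ and $W_{1/2}$ separately. By Lemma 5.3, the simply connected space $\Sigma K''$ has reduced homology $\mathbf Z^4$ in degree 3, $\mathbf Z^3$ in degree 4, and nothing else. It is therefore homotopy equivalent to a wedge of four 3-spheres with three 4-cells attached [Hatch–02, Proposition 4C.1]. The attaching maps vanish in homology, so they are null-homotopic by the Hurewicz theorem. Thus $\Sigma K'$ is a wedge of spheres of dimensions 2, 3 and 4, up to homotopy. $\square$

## 6. On the weak homotopy type of $\mathcal C(H)$

We cover $X$ by the two open sets
$$\mathcal P=\{\ell_2>0\},\qquad\mathcal R=\{\ell_2<\infty\}.$$

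**6.1. Proposition.** *The spaces $\mathcal P$, $\mathcal R$, $\mathcal P\cap X_0$ and $\mathcal R\cap X_0$ are weakly contractible.*

*Proof.* All the homotopies below preserve $X_0$ and end in $X_0$. The same argument therefore covers the two intersections.

*First step: dilations.* The open set $\mathcal D=\{\ell_1>0\}$ of discrete subgroups is contracted to $\{e\}$ by $\delta_s$ as $s\to\infty$. This is continuous at $s=\infty$, since $\ell_1(\delta_sC)\ge s\,\ell_1(C)$ for $s\ge1$.

The set $\mathcal U$ is contracted to $H$ by $\delta_s$ as $s\to0$. To check continuity, let $C_k\to C\in\mathcal U$ and $s_k\to0$. If $g_k\in C_k$ tends to a non-central $g$, the powers of $\delta_{s_k}(g_k)$ approximate every point of the line $\mathbf R(p(g),0)$. So every limit of $\delta_{s_k}(C_k)$ contains two distinct horizontal lines, and equals $H$.

*Second step: $\mathcal R=\mathcal U\cup\mathcal V$.* By Proposition 4.1, $\alpha$ is a deformation retraction of $\mathcal V$ onto the space of proper subgroups containing a vertical plane. The coordinates $(B,\eta)$ identify this space with $\mathbf P^1\times\,]0,\infty]$. The same homotopy retracts $\mathcal U\cap\mathcal V$ onto $\mathbf P^1\times\,]0,\infty[$. Hence $\mathcal U\cap\mathcal V\to\mathcal V$ is a homotopy equivalence. By (2.1), $\mathcal R$ is weakly contractible.

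*Third step: $\mathcal P=\mathcal D\cup\mathcal T$.* We work in $X^\natural$, where both sets are open. By Proposition 4.3, the maps $\Theta_{1,b}$, $1\le b\le\infty$, form a deformation retraction of $\mathcal T$ onto the space of thin subgroups of lines. The coordinates $(\lambda,\ell_1)$ identify this space with $\mathbf P^2\times[0,1[$. The homotopy preserves $\ell_1$, so it retracts $\mathcal D\cap\mathcal T$ onto $\mathbf P^2\times\,]0,1[$. By (2.1), $\mathcal P$ is weakly contractible. $\square$

**6.2. Proposition.** *We have $X\simeq_w\mathbf S^4\vee\mathbf S^4\vee\mathbf S^5\vee\bigvee_{n\ge1}\Sigma K_n$.*

*Proof.* Put $Y=\mathcal P\cap\mathcal R$ and $Y_0=Y\cap X_0$. By Proposition 6.1 and (2.2),
$$X\simeq_w\Sigma Y,\qquad X_0\simeq_w\Sigma Y_0.\tag{6.1}$$

In $X^\natural$, the space $Y$ is covered by the two open sets
$$\mathcal L\qquad\text{and}\qquad Y_0\cup\mathcal E=\mathcal C_{\mathbf Z^2}\cup(\mathcal T\cap\mathcal R),$$
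whose intersection is $\mathcal E$.

Deform $Y_0\cup\mathcal E$ by the identity on $Y_0$ and by $\Theta_{a,1}$ on the complement of $\mathcal C_{\mathbf Z^2}$, with $a$ decreasing from $1$ to $0$. Both pieces are relatively closed, the second by Corollary 3.5. On their intersection $\ell_1=0$, so $\Theta_{a,1}$ is the identity there. This is therefore a deformation retraction onto $Y_0$. Consequently $Y$ is weakly equivalent to the double mapping cylinder of
$$Y_0\xleftarrow{\ \Theta_{0,1}\ }\mathcal E\longrightarrow\mathcal L,$$
and $\Sigma Y$ to that of $\Sigma Y_0\leftarrow\Sigma\mathcal E\to\Sigma\mathcal L$.

On $\mathcal E$, the map $\Theta_{0,1}$ takes values among the groups isomorphic to $\mathbf R\oplus\mathbf Z$ with non-central identity component. Such a group is determined by a non-central line and a positive spacing. These groups thus form the product of an open Möbius band and an interval, which is homotopy equivalent to a circle. So $\Sigma\mathcal E\to\Sigma Y_0$ factors through $\mathbf S^2$ up to homotopy.

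By (6.1) and Lemma 2.2, $\Sigma Y_0$ is 3-connected, so this map is null-homotopic. The double mapping cylinder is then homotopy equivalent to the wedge of $\Sigma Y_0$ and the suspended mapping cone of $\mathcal E\to\mathcal L$. That mapping cone is $\bigvee_nK_n$. $\square$

*Proof of Theorem 1.2.* By Propositions 5.4 and 6.2, $X$ is weakly equivalent to the stated wedge. As the wedge is a CW complex, the equivalence is realised by a map from it to $X$.

Claims (i) and (ii), the value of $\pi_2$, and countability follow at once. The wedge retracts onto a wedge of $m$ two-spheres for every $m$. By Hilton's theorem [Hilto–55], $\pi_k$ of the latter has an infinite cyclic summand for each basic product of weight $k-1$ in $m$ letters. The number of these products tends to infinity with $m$, which proves (iii). $\square$

## 7. A retraction onto the subgroups which are not lattices

Choose a small open ball $U_0$ around $\frac14\mathbf Z^2$ in the space of lattices in $\mathbf R^2$. We take it with smooth boundary, invariant under $(x,t)\mapsto(-x,t)$, and so small that
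$$\ell_1(A)^2>\tfrac12\operatorname{area}(A),\qquad\ell_1(A)^3>2\operatorname{area}(A)^2\qquad\text{for all }A\in U_0.\tag{7.1}$$
Each vertical plane has two linear isometries with $\mathbf R^2$ which preserve the coordinate $t$. Let $\Omega\subset\mathcal C_{\mathbf Z^2}$ consist of the groups which correspond to points of $U_0$.

Choose also a small smooth open ball $U_1\subset\mathcal L(\mathbf C)$ around $\mathbf Z[i]$, on which $\ell_2<2\ell_1$. Let $\Omega'=\{p^{-1}(L):L\in U_1\}$. Both $\Omega$ and $\Omega'$ are open in $X_0$. Put $X_1=X_0\smallsetminus(\Omega\cup\Omega')$.

**7.1. Lemma.** *The quotient map $X_0\to X_0/X_1$ is a homotopy equivalence.*

*Proof.* Removing $\Omega$ from $\mathcal A_{\rm en}$ leaves a bundle over $\mathbf P^1$ whose fibre $\mathbf S^4\smallsetminus U_0$ is a compact contractible manifold. The inclusion of $I\times\mathbf P^1$ in this bundle is a homotopy equivalence. Hence $\mathcal A\smallsetminus\Omega$ is an ANR homotopy equivalent to $I$.

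The space $\mathcal C_{\ge Z}\smallsetminus\Omega'$ is also a contractible ANR, and the two meet in $\mathbf D_-$. So $X_1$ is a contractible closed ANR in $X_0$. $\square$

**7.2. Lemma.** *The quotient map extends to a continuous map $f:X\to X_0/X_1$.*

*Proof.* Consider the open sets
$$O=\{C\in\mathcal V:\rho(C)\in\Omega\},\qquad O'=\{C\in\mathcal U:p(C)\in U_1\}.$$
They meet $X_0$ in $\Omega$ and $\Omega'$ respectively.

Let $\Lambda\in O$ be a lattice, and put $A=\rho(\Lambda)$, $t=t(\Lambda)$, $u=\ell_1(p(\Lambda))$. Then $\operatorname{area}(A)=ut$, $t\ge\ell_1(A)$, and $\ell_2(p(\Lambda))\ge\eta(\Lambda)\ge t/u$. By (7.1),
$$\ell_2(p(\Lambda))\ge\frac{t^2}{\operatorname{area}(A)}>\frac12,\qquad\frac{\ell_2(p(\Lambda))}{\ell_1(p(\Lambda))}\ge\frac{t^3}{\operatorname{area}(A)^2}>2.\tag{7.2}$$
In particular, $O$ and $O'$ are disjoint. Define $f(C)$ to be $\rho(C)$ on $O$, $p^{-1}(p(C))$ on $O'$, and the base point elsewhere.

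The map $f$ is continuous on $O\cup O'$, and its target is compact and metrisable. It suffices to show that, if $C_k\to C$ and $f(C_k)$ converges to a point of $\Omega\cup\Omega'$, then $C\in O\cup O'$.

Suppose that $p(C_k)\to L\in U_1$, with $C_k\in O'$. Then $C$ is non-abelian by Lemma 3.1(ii). So $p(C)=L$ and $C\in O'$.

Suppose that $\rho(C_k)\to A\in\Omega$, with $C_k\in O$. Then $A\subset C$, so $C\in\mathcal V$ if $C$ is abelian. If $C$ is non-abelian, the $C_k$ are eventually lattices. Passing to the limit in (7.2) shows that $p(C)$ has a gap, so again $C\in\mathcal V$. By continuity $\rho(C)=A$, and $C\in O$. $\square$

*Proof of Theorem 1.3.* Compose $f$ with a homotopy inverse of $X_0\to X_0/X_1$. The resulting map $X\to X_0$ restricts on $X_0$ to a map homotopic to the identity. Since $X_0$ is an ANR, the identity itself extends to $X$.

The disc $\mathbf D_-$ is a retract of $\mathcal A$ and of $\mathcal C_{\ge Z}$, by Tietze's theorem. So each of these two spaces is a retract of $X_0$, and hence of $X$.

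The retraction splits the Čech cohomology sequence of the compact pair $(X,X_0)$. Its relative groups are the compactly supported groups $H_c^k(\mathcal L)$. Poincaré duality on each $\mathcal L_n\approx M$ gives
$$\check H^k(X)\cong H^k(X_0)\oplus\bigoplus_{n\ge1}H_{6-k}(M).$$
Lemmas 2.2 and 5.2 now give the stated groups. $\square$

## 8. The points of local connectedness

*Proof of Theorem 1.4. First step: the exceptional points.* If $C\cong\mathbf Z^2$, the claim follows from Proposition 3.4(ii) and the density of $\mathcal L$.

The other listed groups lie in $\mathcal G\cap X_0$. By Proposition 3.4(i), it suffices to approximate them by lattices with central axis.

For $C=\mathbf Z(0,t)$ with $t>0$, take any $\Lambda_k\in\mathcal L_k$ projecting onto $\sqrt{kt}\,\mathbf Z[i]$. For $C=p^{-1}(L)$ with $L$ discrete, take plane lattices $L_k\to L$ and lattices $\Lambda_k\in\mathcal L_{n_k}$ projecting onto them, with $\operatorname{area}(L_k)/n_k\to0$. In both cases $\Lambda_k\to C$, and eventually $t(\Lambda_k)<\ell_2(\Lambda_k)$.

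*Second step: the other points.* The claim is clear at lattices. Let $C\in X_0$. Suppose that there is a family of paths $h(D,\cdot)$ from $D$ to $X_0$, defined for $D$ near $C$, such that $h(C,\cdot)$ is constant and $h$ is continuous at each point of $\{C\}\times[0,1]$. Then points close to $C$ are joined to $X_0$ by paths which stay close to $C$. The ANR $X_0$ is locally path-connected. So the path component of $C$ in any neighbourhood is again a neighbourhood.

We exhibit such a family in each remaining case. At $\{e\}$ and at $H$, use the dilations of Proposition 6.1. At a proper subgroup containing a vertical plane, use $\alpha$.

What remains are the groups isomorphic to $\mathbf Z$, $\mathbf R$ or $\mathbf R\oplus\mathbf Z$ with non-central axis. After a dilation, we may assume that $C$ is thin. Every sequence converging to $C$ is tame, by continuity of the axis. So $\mathcal T$ is a neighbourhood of $C$ in $X$, by Lemma 4.2, and Proposition 4.3 gives the required continuity. Use $\Theta_{1,b}$ for $\mathbf Z$ and $\mathbf R$, and $\Theta_{a,1}$ for $\mathbf R\oplus\mathbf Z$. $\square$
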